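\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Absence of shocks and optimal regularity for SSCL]{Absence of shocks and optimal regularizing effects for stochastic scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic scalar conservation laws whose flux is multiplied, in each direction, by an independent white noise. We show that, in every dimension and without any convexity assumption, the noise removes the shocks: at each fixed positive time, almost surely, all bounded pathwise entropy solutions are continuous. They are H\"older continuous if the flux is smooth, and every exponent below one is reached if the second derivatives of the flux do not vanish. For smooth fluxes we also determine the optimal order of Sobolev regularity, which answers a question of Gess and Souganidis. In contrast with the deterministic case, this order does not depend on the dimension. The proofs combine the comparison principle with a control argument for the driving path.
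\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{An overview}
This paper is about the regularity of the pathwise entropy solutions to the stochastic scalar conservation law (SSCL)
\begin{equation}\label{scl}
\begin{cases}
du+\sum_{i=1}^N\partial_{x_i}A^i(u)\circ d\beta^i_t=0&\text{in }\TT^N\times(0,\infty),\\
u=u_0&\text{on }\TT^N\times\{0\}.
\end{cases}
\end{equation}
Here $\beta$ is a standard two-sided Brownian motion in $\R^N$ and, for a fixed $M>0$,
\begin{equation}\label{data}
\mathbf A\in C^2(\R;\R^N),\qquad \ba:=\mathbf A',\qquad \|u_0\|_\infty\le M .
\end{equation}
We assume that there are $\theta\in(0,1]$ and $C>0$ such that, for all $i$, $c\in\R$ and $\ve>0$,
\begin{equation}\label{flux}
|\{\xi\in[-M,M]:|a^i(\xi)-c|\le\ve\}|\le C\ve^\theta .
\end{equation}
This is the nonlinearity condition of Gess and Souganidis \cite{GS17}, written componentwise and restricted to the range of the solutions. It holds with $\theta=1$ exactly when no $(A^i)''$ vanishes on $[-M,M]$. For smooth $\mathbf A$ we set
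\[
k_i(\xi):=\min\{j\ge1:\partial_\xi^ja^i(\xi)\ne0\},\qquad \bar k_i:=\max_{|\xi|\le M}k_i(\xi).
\]
The best exponent in \eqref{flux} is then $\theta=1/\max_i\bar k_i$.

It was shown in \cite{GS17} that the solutions gain fractional derivatives in $L^1$, and the optimal gain was left open. Estimates of this kind are compatible with jumps. They therefore do not decide a more basic question about regularization by noise, namely whether the solutions have shocks.

We prove (i) the continuity of the solutions at every fixed time, (ii) their almost Lipschitz continuity when $\theta=1$, and (iii) the optimal Sobolev regularity for all smooth fluxes.

\subsection{The general setting}
We use the pathwise entropy solutions of Lions, Perthame and Souganidis \cite{LPS13}. They are the limits in $C([0,T];L^1(\TT^N))$ of the entropy solutions driven by smooth approximations of the path. Each realization of $\beta$ thus determines the solutions for all initial data at once. A solution is called continuous if it has a continuous representative.

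\subsection{The results}
The first result says that there are no shocks at a given time.

\begin{thm}\label{thm:cont}
Assume \eqref{data} and \eqref{flux}, and fix $t>0$. Almost surely, the family
\[
\mathcal U_t:=\{u(\cdot,t):\|u_0\|_\infty\le M\}
\]
is an equicontinuous subset of $C(\TT^N)$. If $\mathbf A$ is smooth, there is $\gamma=\gamma(\mathbf A,M)>0$ such that $\mathcal U_t$ is almost surely bounded in $C^\gamma(\TT^N)$.
\end{thm}

By Fubini's theorem there is, almost surely, one null set of times outside which all these solutions are continuous in space. This set cannot be dispensed with, since shocks do occur at exceptional times for the one-dimensional Burgers flux (see \cite{GG19,HKRS18}).

\begin{thm}\label{thm:lip}
Assume \eqref{data} and \eqref{flux} with $\theta=1$, and fix $t>0$. Almost surely, $\mathcal U_t$ is bounded in $C^\gamma(\TT^N)$ for every $\gamma<1$.
\end{thm}

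When every $A^i$ equals $u^2/2$ we obtain an explicit Lipschitz bound in terms of the convex hull of the path (Lemma~\ref{lem:burgers}). The next result holds at all times, including the exceptional ones.

\begin{thm}\label{thm:sob}
Assume \eqref{data} and \eqref{flux}, and let $\mathbf A$ be smooth. For each $i$ and $\alpha\in(0,1/\bar k_i)$ there is $C=C(\mathbf A,M,\alpha)$ such that, for all $t>0$ and $h\in\R$,
\begin{equation}\label{sob}
\E\sup_{s\ge t}\|u(\cdot+he_i,s)-u(\cdot,s)\|_{1}\le C\big(|h|/\sqrt t\big)^\alpha .
\end{equation}
In particular, for every $\alpha\in(0,\theta)$,
\[
\E\sup_{s\ge t}\|u(\cdot,s)\|_{W^{\alpha,1}}\le C(1+t^{-\alpha/2}).
\]
The estimate \eqref{sob} is false for every $\alpha>1/\bar k_i$.
\end{thm}

Without noise, a smooth flux yields at most $1/N$ derivatives; see Berthelin and Junca \cite{BJ10} and Junca \cite{J14}. Hence, for $N\ge2$ and $\theta=1$, the noise strictly improves the optimal regularity of the entropy solutions themselves. We do not treat the endpoint exponents, and we do not identify the best H\"older exponent when $\theta<1$.

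The proofs of Theorems~\ref{thm:cont} and \ref{thm:lip} start from a deterministic path which brings every solution uniformly close to a Lipschitz function. The Brownian motion imitates this path at a positive fraction of the scales preceding the time $t$. Since the noise is constant in space, these scales are the same for all points and all data. For Theorem~\ref{thm:sob} we use that the mean of the local oscillation of $u$ does not increase in time. We show that it decreases by a definite amount wherever the solution crosses an interval of values too often.

\subsection{Brief review of the existing literature}
Averaging lemmata for Brownian fluxes were introduced by Lions, Perthame and Souganidis \cite{LPS12}. They were developed in \cite{GS17,GS17b} and, path by path, by Chouk and Gess \cite{CG19}. To our knowledge they have been the only source of regularizing effects for \eqref{scl} when $N\ge2$ or the flux is not convex.

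The arXiv version of \cite{GS17} states a $W^{\alpha,1}$ bound for $\alpha<4\theta/(2\theta+3)$. This number exceeds $\theta$ if $\theta<1/2$, and the example in Section~\ref{sec:opt} then rules the bound out. The Fourier estimates used there concern squared coefficients and give half of the stated derivatives. With this correction the argument gives $\alpha<2\theta/(\theta+3)$, that is, $\alpha<1/2$ for $\theta=1$.

For $N=1$ and a uniformly convex flux, \eqref{scl} is the derivative of a convex Hamilton--Jacobi equation. Lipschitz bounds away from the running extrema of the path are then known from the works of Gassiat and Gess \cite{GG19}, Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS18} and Lions and Souganidis \cite{LS20}. This structure is not available in higher dimensions. Linear, spatially constant transport noise only translates the solution and does not affect shocks; see Flandoli \cite{F11}.

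Several of our tools have precedents. Regularity was derived from a symmetry and comparison by B\'enilan and Crandall \cite{BC81}. Reversible pieces of the path are discarded in \cite{HKRS18} and by Gassiat, Gess, Lions and Souganidis \cite{GGLS20}. De Giorgi's iteration was applied to conservation laws by Silvestre \cite{S19}. We rely on the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT94}, and on theorems of Catellier and Gubinelli \cite{CG16}, Kabluchko, Vysotsky and Zaporozhets \cite{KVZ17} and Marconi \cite{M18}, which are stated where they are used.

\subsection{Organization of the paper and some notation}
Section~\ref{sec:basic} collects the basic tools. Section~\ref{sec:step} treats a single scale. Theorems~\ref{thm:cont} and \ref{thm:lip} are proved in Section~\ref{sec:holder}, and Theorem~\ref{thm:sob} in Section~\ref{sec:sob}. The appendices contain the proofs of three lemmata.

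We write $|x|=\max_i|x_i|$, $xy=(x_iy_i)_i$, $Q_R=(-R,R)^N$ and $\Delta_hw=w(\cdot+h)-w$. A box is a product of bounded open intervals. Periodic functions may have any rectangular period cell; their norms are taken over one cell and $\langle w\rangle$ is the mean. Suprema, infima and oscillations of measurable functions are essential ones. Dyadic numbers are the elements of $2^{\mathbb Z}$. Finally, $X\lesssim Y$ means $X\le CY$.

\section{Pathwise entropy solutions and some basic properties}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:holder} the relevant interval of values is normalized to $[0,1]$. We call $\cK$ \emph{admissible} if it is a compact subset of $C^1([0,1];\R^N)$ whose elements satisfy \eqref{flux} on $[0,1]$ with the same constants. We take $\ba\in\cK$ and let $\Gamma\ge1$ bound $|\ba|$ and $|\ba'|$ on $\cK$. No constant depends on the values of $\ba$ outside $[0,1]$.

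\subsection{The solution operators}
A path is a continuous $z:[0,T]\to\R^N$ with $z(0)=0$. We set $\|z\|=\max|z|$ and $z_*=z(T)$. If $z$ is Lipschitz and $w\in L^\infty(\R^N)$, let $S^zw$ be the value at time $T$ of the entropy solution to
\[
\partial_tu+\textstyle\sum_i\partial_{x_i}A^i(u)\dot z^i=0,\qquad u(0)=w.
\]
The operator $S^z$ preserves order, commutes with translations and, on periodic data, preserves the mean and is an $L^1$-contraction \cite{K70}. The function $\chi=1_{\{\xi<u\}}$ solves
\begin{equation}\label{kin}
\partial_t\chi+\ba(\xi)\dot z\cdot D\chi=\partial_\xi m,\qquad m\ge0 .
\end{equation}
For periodic data the mass of $m$ over one cell and the times $[s,t]$ is $m_{s,t}=\frac12(\|u(s)\|_2^2-\|u(t)\|_2^2)$.

Let $0\le w\le1$ and $\phi\in C^1$ have the same periods. Testing \eqref{kin} along the characteristics gives
\begin{multline}\label{free}
\Big|\int\phi\,u(t)\,dx-\int\!\!\int_0^1\chi(x,\xi,s)\,\phi\big(x+\ba(\xi)(z(t)-z(s))\big)\,d\xi dx\Big|\\
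\lesssim\|D\phi\|_\infty\, m_{s,t}\osc_{[s,t]}z .
\end{multline}
In particular, with a constant depending on the cell,
\begin{equation}\label{weak}
\Big|\int\phi\,(S^zw-w)\,dx\Big|\lesssim\|D\phi\|_\infty\|z\| .
\end{equation}
The following variant of the stability estimate of \cite{LPS13} is proved in Appendix~\ref{app:stab}.

\begin{lem}\label{lem:stab}
Let $0\le w\le1$ be periodic and of bounded variation, and let $\tilde S$ be associated with a second velocity $\tilde\ba$. If $\ve:=\max_t\|\ba z(t)-\tilde\ba\tilde z(t)\|_{C^1([0,1])}\le1$, then
\[
\|S^zw-\tilde S^{\tilde z}w\|_1\le C(1+\|w\|_{BV})\sqrt\ve,
\]
where $C$ depends only on the period cell.
\end{lem}

Thus, for periodic data, $S^z$ extends to all paths, and \eqref{free}, \eqref{weak} and Lemma~\ref{lem:stab} remain true. The extension is the pathwise entropy solution. We write $S_{s,t}$ when the path consists of the increments of $\beta$ on $[s,t]$.

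\subsection{Barriers}
Let $0\le g\le1$ be $K$-Lipschitz and let $2\Gamma K\|z\|\le1$. Then the characteristics do not cross, so that
\begin{equation}\label{char}
S^zg\ \text{ is $2K$-Lipschitz and }\ S^zg\big(x+\ba(g(x))z_*\big)=g(x).
\end{equation}
This will replace the finite speed of propagation.

\begin{defn}
A bounded function $w$ is \emph{confined in the box $U$ up to $\ell$} if $0\le S^zw\le1$ in $U$ for every Lipschitz path with $\|z\|\le\ell$.
\end{defn}

If $w$ is also periodic and $z$ is any path with $\|z\|\le\ell$, then, by approximation, $S^zw$ is confined in $U$ up to $\ell-\|z\|$. Let $U_r$ be the set of points of $U$ at distance more than $r$ from $\partial U$.

\begin{lem}\label{lem:bar}
Let $w$ be confined in $U$ up to $\ell$, and let $z$ be Lipschitz with $\|z\|\le\ell$.

(i) If $0\le g\le1$, $w\le g$ in $U$ and $g=1$ in $U\setminus U_{8\Gamma\ell}$, then $S^zw\le S^zg$ in $U_{4\Gamma\ell}$.

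(ii) If $w\le c$ in a box $U'\subset U$, then $S^zw\le c$ in $U'_{12\Gamma\ell}$.

The symmetric statements hold for lower bounds.
\end{lem}

\begin{proof}
Suppose that $0\le g\le 1$ everywhere, and that $g\le c$ or $g\ge c$ in some box. Comparison with \eqref{char} for $K=1/(2\Gamma\ell)$ shows that this inequality persists in the box shrunk by $3\Gamma\ell$. In (i), the solution starting from $g$ therefore equals $1$ near $\partial U_{4\Gamma\ell}$ at all times. The positive part of the difference of the two solutions vanishes there, and Kruzhkov's inequality gives the claim. For (ii), apply (i) in $U'$ with $g=c$ in $U'_{8\Gamma\ell}$ and $g=1$ elsewhere.
\end{proof}

Let $w$ be periodic and confined in $Q_R$ up to $\ell$, where $R\ge16\Gamma\ell$. Let $\overline w$ and $\underline w$ be the $2R$-periodic functions which equal $w$ in $Q_{R/2}$ and, respectively, $1$ and $0$ in $Q_R\setminus Q_{R/2}$. For every path with $\|z\|\le\ell$, Lemma~\ref{lem:bar} yields
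\begin{equation}\label{sand}
S^z\underline w\le S^zw\le S^z\overline w\quad\text{in }Q_{3R/4}.
\end{equation}

\subsection{Envelopes}
For a box $B$ we set
\[
w^B(x)=\sup_{x+B}w,\qquad w_B(x)=\inf_{x+B}w,\qquad O_B(w)=\langle w^B-w_B\rangle .
\]
Since $w(\cdot+h)\le w^B$ a.e.\ for each $h\in B$, comparison gives
\begin{equation}\label{env}
(S^zw)^B\le S^z(w^B),\qquad (S^zw)_B\ge S^z(w_B).
\end{equation}
Hence $O_B$ does not increase along solutions. If $B$ is centered at $0$, then
\begin{equation}\label{vert}
w^{2B}=\max\{w^B(\cdot+h):h\text{ a vertex of }B\},
\end{equation}
and similarly for $w_{2B}$. The sets $\{w^B>\xi\}$ and $\{w_B<\xi\}$ are unions of translates of $-B$. Consequently the norms of $w^B$ and $w_B$ in $BV(Q_R)$ are bounded in terms of $B$, $R$ and $\sup_{Q_R+B}|w|$.

The next lemma, proved in Appendix~\ref{app:osc}, excludes dense families of thin spikes.

\begin{lem}\label{lem:osc}
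Fix $\cK$, $R$ and $T\in(0,1]$. There is a random function $o(\rho)$, determined by $\beta|_{[0,T]}$ and tending to $0$ a.s.\ as $\rho\to0$, such that $O_{Q_\rho}(S_{0,T}w)\le o(\rho)$ for all $\ba\in\cK$ and all $2R$-periodic $w$ with $0\le w\le1$.
\end{lem}

In the setting of \eqref{sand} define
\begin{equation}\label{gpm}
g^+=(S_{0,T}\overline w)^{Q_\rho}\ \ge\ g^-=(S_{0,T}\underline w)_{Q_\rho}.
\end{equation}
Since $\overline w=\underline w$ in $Q_{R/2}$, Lemma~\ref{lem:osc} and \eqref{weak} give
\begin{equation}\label{gap}
\int_{Q_{R/4}}(g^+-g^-)\le C_R\Big(o(\rho)+\max_{[0,T]}|\beta|\Big).
\end{equation}

\section{The regularizing effect at a single scale}\label{sec:step}

\subsection{The statement}
\begin{defn}
The class $\cK$ has the property $P(\ve,K,p)$ if there is an event $G$, determined by $\beta|_{[0,1]}$ and with $\P(G)\ge p$, on which the following holds. First, $\max_{[0,1]}|\beta|\le K-1$. Second, for all $\ba\in\cK$ and all periodic $w$ confined in $Q_K$ up to $K$, the function $S_{0,1}w$ is within $\ve$, in $L^\infty(Q_1)$, of a $K$-Lipschitz function.
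\end{defn}

\begin{prop}\label{prop:step}
Let $\cK$ be admissible and let $\ve>0$ be small.

(i) $\cK$ has the property $P(\ve,K,p)$ for some $K$ and some $p>0$.

(ii) There is $\delta>0$ such that the class of all $\ba\in\cK$ with $\max_i\||(a^i)'|-1\|_\infty\le\delta$ has the property $P(\ve,C|\log\ve|^{N+2},\frac12)$, where $C=C(N,\Gamma)$.
\end{prop}

Each part is proved by comparison with a model problem.

\subsection{The two models}
The first model is a deterministic path, which is constructed in Appendix~\ref{app:control}.

\begin{lem}\label{lem:control}
For every $\ve>0$ there are $K_0\ge1$ and a Lipschitz path $\zeta$ with $\|\zeta\|\le1$ such that, for all $\ba\in\cK$ and all $0\le g\le1$, $S^\zeta g$ is within $\ve$, in $L^\infty(\R^N)$, of a $K_0$-Lipschitz function.
\end{lem}

The second model is the Burgers flux. Let $\cH(t)$ be the convex hull of $z([0,t])$. We call $[s,t]$ \emph{inner} if $z([s,t])\subset\cH(s)$.

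\begin{lem}\label{lem:burgers}
Let $a^i(\xi)=c_i\pm\xi$, and let $u$ be a bounded periodic solution driven by a path $z$.

(i) If $z(t)+Q_d\subset\cH(t)$, then $u(t)$ is $1/d$-Lipschitz.

(ii) If $[s,t]$ is inner, then $u(t)$ does not change when $z|_{[s,t]}$ is replaced by its chord.
\end{lem}

\begin{proof}
After a change of frame and reflections, $a^i(\xi)=\xi$. For $c\ge0$, the function $c+u(x-c(z(t)-z(s)),t)$ is a solution, and it lies above $u$ at time $s$. Hence, for $b=z(s)$ and $s\le t$,
\begin{equation}\label{ole}
u(x,t)\le c+u\big(x+c(b-z(t)),t\big)\quad\text{for all }c\ge0 .
\end{equation}
This is equivalent to $(z(t)-b)\cdot Du(t)\le1$, which is a convex condition on $b$. Thus \eqref{ole} holds for all $b\in\cH(t)$, and (i) follows.

For (ii) we may approximate $z|_{[s,t]}$ by polygons in $\cH(s)$. By \eqref{ole} at time $s$, the sets $\{u(s)>\xi\}+\xi(z(r)-z(s))$ decrease in $\xi$ for each $r\in[s,t]$. They define a solution to \eqref{kin} with $m=0$, which is the entropy solution and depends only on $z(r)$.
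\end{proof}

After the inner intervals are straightened, a Brownian path is very close to a short polygon.

\begin{lem}\label{lem:hull}
Let $z$ be a Brownian motion on $[0,1]$. There is $C=C(N)$ such that, for each large $n$, the following holds with probability at least $3/4$. We have $\|z\|\le C$ and $z(1)+Q_{1/C}\subset\cH(1)$. Moreover, there is a partition of $[0,1]$ whose intervals are inner or satisfy $\osc z\le n2^{-n/2}$, and along which the polygonal interpolation of $z$ has length at most $Cn^{N+2}$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{KVZ17}, the convex hull of the first $l\ge2$ positions of a standard Gaussian random walk in $\R^N$ misses the origin with probability $\lesssim l^{-1/2}(\log l)^{N-1}$. We claim that
\begin{equation}\label{hull}
\P\big(z(1)+Q_\eta\not\subset\cH(1)\big)\lesssim\eta(1+|\log\eta|)^{N-1}.
\end{equation}
On this event the Brownian motion $b_s=z(1-s)-z(1)$ satisfies $e\cdot b_s\le N\eta$ on $[0,1]$ for some Euclidean unit vector $e$. Let $X$ be an independent centered Gaussian vector with covariance $\eta^2I$. With a conditional probability depending only on $N$ we have $e\cdot X<-N\eta$. The walk $X+b_{j\eta^2}$, $0\le j\le\eta^{-2}$, then lies in an open half-space with $0$ on its boundary. This proves \eqref{hull}, and with it the first assertions.

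Bisect $[0,1]$ repeatedly, stopping at intervals which are inner or have length $2^{-n}$. With probability tending to $1$, $\osc z\le n\sqrt\tau$ on all dyadic intervals of length $\tau\ge2^{-n}$. We restrict to this event. By \eqref{hull} and scaling, for $j\ge1$ the interval $[j\tau,(j+1)\tau]$ fails to be inner with probability $\lesssim n^Nj^{-1/2}$. The expected number of intervals of length $\tau$ which are not inner is therefore $\lesssim n^N\tau^{-1/2}$. Every interval of the partition is a half of such an interval. Summing over the $n$ values of $\tau$, we find that the expected length of the polygon is $\lesssim n^{N+2}$. Markov's inequality concludes.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:step}}
\emph{Step 1: From the model to the solution.}
Let $w$ be as in \eqref{sand} with $\ell\ge1$, let $g^\pm$ be given by \eqref{gpm}, and let $\Sigma$ be an order preserving operator. Assume that $\max_{[0,1]}|\beta|\le\ell$, $\rho\le\ve/K_0$, and
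\begin{itemize}
\item[(a)] $\Sigma g^\pm$ is uniformly within $\ve$ of a $K_0$-Lipschitz function $\psi^\pm$,
\item[(b)] $\int_{Q_3}(\Sigma g^+-\Sigma g^-)\le\ve(\ve/K_0)^N$,
\item[(c)] $\|S_{T,1}g^\pm-\Sigma g^\pm\|_1\le\ve\rho^N$.
\end{itemize}
By \eqref{sand} and \eqref{env}, for a.e.\ $x\in Q_1$ and a.e.\ $y\in x+Q_\rho$,
\[
S_{T,1}g^-(y)\le S_{0,1}w(x)\le S_{T,1}g^+(y).
\]
Averaging in $y$ gives $\psi^--3\ve\le S_{0,1}w\le\psi^++3\ve$ in $Q_1$. Averaging over cubes of radius $\ve/K_0$ and using (b) gives $\psi^+-\psi^-\le5\ve$ in $Q_1$. Hence $S_{0,1}w$ is within $8\ve$ of $\psi^+$ there. After renaming $\ve$, it remains to arrange (a)--(c).

\emph{Step 2: The proof of (i).}
Take $T=1/2$, $\ell=3$ and $\Sigma=S^\zeta$, with $\zeta$ from Lemma~\ref{lem:control}. Then (a) holds. Let $\mathcal L$ be the length of $\zeta$, and fix $R\ge48\Gamma$ with $R/4\ge3+\Gamma\mathcal L$. By the finite speed of propagation for $\Sigma$ and \eqref{gap}, there is $\eta\in(0,1)$ such that (b) holds when $\max_{[0,T]}|\beta|\le\eta$ and $o(\rho)\le\eta$. For small $\rho$ this event has positive probability.

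The $BV$ norms of $g^\pm$ are bounded in terms of $R$ and $\rho$. By Lemma~\ref{lem:stab}, (c) holds when the increments of $\beta$ on $[T,1]$ are uniformly close enough to $\zeta$. This second event has positive probability and is independent of the first.

\emph{Step 3: The proof of (ii).}
Let $T\le1/2$ and let $z$ consist of the increments of $\beta$ on $[T,1]$. Let $\Sigma$ be the solution operator along $z$ for the velocity $\tilde a^i(\xi)=a^i(0)\pm\xi$, the sign being that of $(a^i)'$. We work on the event of Lemma~\ref{lem:hull}, rescaled to $[T,1]$. By Lemma~\ref{lem:burgers}(i), (a) holds with $K_0=C(N)$. We take $\ell=C(N)$ as well.

Let $\zeta$ be the polygon of Lemma~\ref{lem:hull}, and let $z'$ be obtained from $z$ by replacing only the inner intervals of the partition by chords. By Lemma~\ref{lem:burgers}(ii), $\Sigma$ is also the solution operator along $z'$. Moreover $\|z'-\zeta\|\le2n2^{-n/2}$ and $z'_*=\zeta_*$. We test the difference of the kinetic equations for $g^\pm$ with
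\[
\phi_0\Big(\big|x-\tilde\ba(\xi)(z'-\zeta)(t)\big|+2\Gamma\int_0^t|\dot\zeta|\Big).
\]
Here $\phi_0$ decreases from $1$ to $0$ on $[3+2\Gamma\mathcal L,4+2\Gamma\mathcal L]$, and $\mathcal L$ is the length of $\zeta$. The test function does not increase along the characteristics, and its $\xi$-derivative is $\lesssim n2^{-n/2}$. With $R=Cn^{N+2}$ we obtain
\[
\int_{Q_3}(\Sigma g^+-\Sigma g^-)\le\int_{Q_{R/4}}(g^+-g^-)+Cn2^{-n/2}R^N .
\]
For $n$ a large multiple of $|\log\ve|$, the last term is at most half of the bound in (b). By \eqref{gap} we can choose $T$, and then $\rho$, so that, with probability at least $3/4$, the same is true of the first term and $\max_{[0,T]}|\beta|\le1$. Finally, Lemma~\ref{lem:stab} gives (c) if $\delta$ is small. \qed

\section{Continuity of pathwise entropy solutions}\label{sec:holder}

\subsection{The rescaled fluxes}
For an interval $I\subset[0,1]$ and $c\in I$ let
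\[
a^i_{I,c}(\xi)=\frac{a^i(\min I+|I|\xi)-a^i(c)}{\osc_Ia^i},\qquad\xi\in[0,1].
\]
This velocity arises when we map $I$ to $[0,1]$, pass to the frame moving with $\ba(c)z$, and divide $x_i$ by $\osc_Ia^i$. By \eqref{flux}, $|I|^{1/\theta}\lesssim\osc_Ia^i\le\Gamma|I|$. Let $\cK^*$ be the closure of the set of all $\ba_{I,c}$ with $\ba\in\cK$. It is admissible in the following two cases.

\begin{itemize}
\item[(A)] $\cK$ consists of one smooth velocity. Let $k=\lfloor1/\theta\rfloor$. By Taylor's formula $\cK^*$ is compact in $C^k$, and the limits as $|I|\to0$ are polynomials of degree at most $k$ and oscillation $1$. Each component thus has, at each point, a nonzero derivative of order between $1$ and $k$. Van der Corput's sublevel estimate gives \eqref{flux} uniformly.
\item[(B)] $\cK$ is admissible with $\theta=1$. Then the derivatives of the $a^i_{I,c}$ are equicontinuous and bounded away from $0$ and $\infty$. They tend to $\pm1$ uniformly as $|I|\to0$.
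\end{itemize}
We enlarge $\Gamma$ so that it also serves for $\cK^*$.

\subsection{A local H\"older estimate}
\begin{prop}\label{prop:holder}
The following holds for some $\gamma>0$ in case (A), and for every $\gamma<1$ in case (B). For all $t$ and $\ve_0>0$ there is an a.s.\ finite random variable $Z\ge1$, whose law does not depend on $t$, with this property. Let $\ba\in\cK$, $0<r\le\min(1,\ell)$ and $|\beta_s-\beta_{t-r^2}|\le\ell$ on $[t-r^2,t]$. If $w$ is periodic and confined in $Q_{8\Gamma\ell}$ up to $2\ell$, then
\[
\osc_{Q_{hr}}S_{t-r^2,t}w\le Zr^{-\ve_0}h^\gamma\quad\text{for all }h\in(0,1].
\]
\end{prop}

\begin{proof}
Write $u(s)=S_{t-r^2,s}w$. We say that $(I,c)$ \emph{traps $u$ at time $s$ on the scale $\varrho$} if, for every Lipschitz path with $\|z\|\le\varrho$, the function $S^zu(s)$ takes values in $I$ on the box with center $\ba(c)(z_*-\beta_t+\beta_s)$ and half-sides $\varrho\osc_Ia^i$. The same is then true on smaller scales. By assumption, $([0,1],0)$ traps $u$ at all $s\in[t-r^2,t]$ on the scale $r$.

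\emph{Step 1: The good scales.}
Let $\cK^*$ have the property $P(\ve,K,p)$ with $\ve<1/8$ and $K\ge4$. Set
\[
\kappa=(C_1K^2)^{-1},\qquad s_j=t-\sum_{l\ge j}\kappa^{2l},
\]
where $C_1=C_1(N,\Gamma)$ is large. Call $j$ \emph{good} if the increments of $\beta$ on $[s_j,s_{j+1}]$, after Brownian rescaling, belong to $G$, and
\[
|\beta_s-\beta_{s_{j+1}}|\le C_0\kappa^{j+1}\quad\text{on }[s_{j+1},t].
\]
Here $C_0=C_0(N)$ is such that the last condition has probability at least $1/2$. The rescaled blocks are independent and identically distributed. By the ergodic theorem the good indices have a.s.\ a deterministic density $q\ge p/2$. Hence, for each $\nu>0$, there is an a.s.\ finite $Z_\nu$ such that, for all $j_0,n\ge0$,
\begin{equation}\label{birk}
\big|\#\{j\in[j_0,j_0+n):j\text{ good}\}-qn\big|\le\nu(j_0+n)+Z_\nu .
\end{equation}

\emph{Step 2: One iteration.}
Let $j$ be good and let $(I,c)$ trap $u$ at time $s_j$ on the scale $K\kappa^j$. We claim that some $(I',c')$, with $I'\subset I$ and $4\ve|I|\le|I'|\le8\ve|I|$, traps $u$ at all $s\in[s_{j+1},t]$ on the scale $K\kappa^{j+1}$.

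After rescaling, $I=[0,1]$, $j=0$ and the velocity is $\ba_{I,c}$, which we again call $\ba$. Then $u(s_0)$ is confined in $Q_K$ up to $K$. Therefore $u(s_1)$ is confined in $Q_1$ up to $1$, and it is within $\ve$ in $Q_1$ of a $K$-Lipschitz $\psi$ with values in $[0,1]$.

Let $b=\beta_t-\beta_{s_1}$. Since $|b|\le C_0\kappa$, the map $y\mapsto-\ba(\psi(y))b$ is a contraction with a fixed point $y\in Q_{1/4}$. Set $c'=\psi(y)$. We apply Lemma~\ref{lem:bar}(i) in $Q_1$ and \eqref{char} to the cones $c'\pm(\ve+K|x-y|)$, truncated to $[0,1]$. For $\|z\|\le1/(4\Gamma K)$ this gives
\[
|S^zu(s_1)(x)-c'|\le2\ve+2K|x-\ba(c')(z_*-b)|\quad\text{in }Q_{3/4}.
\]
Thus $S^zu(s_1)$ takes values in $I'=[c'-4\ve,c'+4\ve]\cap[0,1]$ on the cube of radius $\ve/K$ around $\ba(c')(z_*-b)$. We use this for paths which first follow $\beta$ on $[s_1,s]$. The claim follows because, for large $C_1$,
\[
(C_0+K)\kappa\le\frac1{4\Gamma K}\quad\text{and}\quad K\kappa\osc_{I'}a^i\le8\Gamma K\kappa\ve\le\frac\ve K .
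\]

\emph{Step 3: Conclusion.}
Let $j_0$ be the least index with $2K\kappa^{j_0}\le r$. If $[j_0,j_0+n)$ contains $l$ good indices, Step 2 shows that the oscillation of $u(t)$ is at most $(8\ve)^l$ on a cube around $0$ of radius $\gtrsim r\kappa^n(4\ve)^{l/\theta}$. By \eqref{birk}, replacing $l$ by $qn$ costs factors $e^{C(\nu j_0+\nu n+Z_\nu)}$, and $j_0\lesssim1+|\log r|$. Taking $\nu$ small, we obtain the estimate for every
\begin{equation}\label{expo}
\gamma<\frac{|\log8\ve|}{\theta^{-1}|\log4\ve|+2p^{-1}|\log\kappa|}.
\end{equation}
In view of Proposition~\ref{prop:step}(i), this settles case (A).

In case (B), fix a small $\ve$ and let $\delta$ be given by Proposition~\ref{prop:step}(ii) for $\cK^*$. A fixed number of iterations of the above kind makes $I$ so short that all further rescaled velocities belong to the class of that proposition. By \eqref{birk}, for any $\nu'>0$ this is achieved on a scale $\ge r^{1+\nu'}/Z'$, with $Z'$ a.s.\ finite. From there on we iterate with $K=C|\log\ve|^{N+2}$ and $p=1/2$. For these parameters the right side of \eqref{expo} tends to $1$ as $\ve\to0$.
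\end{proof}

\subsection{The proofs of Theorem~\ref{thm:cont} and Theorem~\ref{thm:lip}}
We map $[-M,M]$ to $[0,1]$. All data, and all their translates, are then confined in every box up to every $\ell$. The two H\"older estimates follow from Proposition~\ref{prop:holder} with $r=\min(1,\sqrt t)$.

If $\mathbf A$ is only $C^2$, we use Step 2 once, with $(I,c)=([0,1],0)$. This requires Proposition~\ref{prop:step}(i) only for the single velocity $\ba_{I,c}$. For each $\ve$ there is a.s.\ a good $j$ with $s_j>0$. The oscillation of $u(t)$ is then at most $8\ve$ on all cubes of a radius which does not depend on $u_0$. Letting $\ve\to0$ along a sequence proves the equicontinuity. Note that none of the bounds depends on the periods. \qed

\section{The optimal Sobolev regularity}\label{sec:sob}

\subsection{Solutions close to a constant}
Let $\mathbf A$ be smooth and fix $\xi_0\in[-M,M]$. After a translation of $u$, a change of frame and a rescaling of the coordinates, we may assume that $\xi_0=0$ and
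\[
a^i(\xi)=\xi^{k_i}+O(|\xi|^{k_i+1}),\qquad k_i=k_i(\xi_0),\quad k:=\max_ik_i .
\]
The box associated with the amplitude $\lambda$ and a path of size $r$ is
\[
B(\lambda,r)=\textstyle\prod_i(-r\lambda^{k_i},r\lambda^{k_i}).
\]
The scaling $u=\lambda\tilde u$, $x_i=r\lambda^{k_i}\tilde x_i$, $t=r^2\tilde t$ maps it to $Q_1$ and leads to the velocity $a^i_\lambda(\xi)=\lambda^{-k_i}a^i(\lambda\xi)$. As $\lambda\to0$, this converges smoothly to $\xi^{k_i}$. For small $\lambda$ these velocities and their limit form an admissible class on $[-1,1]$, and a class of type (B) on $\pm[1/4,1]$. We use the previous sections on these intervals, with a common $\Gamma$.

\begin{prop}\label{prop:local}
For every $\sigma\in[0,1)$ there are $\delta_0>0$ and $C$ such that, for all periodic $u_0$ with $|u_0|\le\delta_0$ and all $\rho\le1$,
\[
\E\,O_{B(\rho,1)}(u(1))\le C\rho^\sigma .
\]
\end{prop}

The proof occupies this and the next three subsections, and $\delta_0$ will be decreased finitely many times. We first record a criterion for confinement.

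\begin{lem}\label{lem:nest}
Let $|w|\le\delta_0$, $R\ge2^k\cdot12\Gamma\ell$ and let $\lambda$ be dyadic. If $|w|\le\lambda'$ in $B(\lambda',2R)$ for all dyadic $\lambda'\ge\lambda$, then $|S^zw|\le\lambda$ in $B(\lambda,R)$ whenever $\|z\|\le\ell$.
\end{lem}

\begin{proof}
This is clear for $\lambda\ge\delta_0$. If it is true for $2\lambda$, then $w$ is confined to $[-2\lambda,2\lambda]$ in $B(2\lambda,R)\supset B(\lambda,2R)$. By Lemma~\ref{lem:bar}(ii), the bound $|w|\le\lambda$ persists after the half-sides of $B(\lambda,2R)$ are reduced by $12\Gamma\ell(2\lambda)^{k_i}\le R\lambda^{k_i}$.
\end{proof}

\subsection{Crossings force a loss of oscillation}
Let $E(w;\delta,r)$ be the set of all $x$ such that, for one of the two signs,
\[
\sup_{x+B(\delta,r)}(\pm w)>2\delta\quad\text{and}\quad\inf_{x+B(\delta,r)}(\pm w)<\delta .
\]
We want to show that this set has volume almost of order $r$, as it would near a smooth interface. Below, $\Theta$ denotes the truncation to either of the intervals $\pm[\mu,2\mu]$. We begin in one dimension.

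\begin{lem}\label{lem:1d}
Let $\Sigma$ be the time-one map of $v_t+F(v)_x=0$ with $F'(v)=v^l$, $l\in\mathbb N$, and let $|v_0|\le1$. Assume that, along a sequence $h\downarrow0$,
\[
\Sigma\big(v_0\vee v_0(\cdot+h)\big)=\Sigma v_0\vee\Sigma v_0(\cdot+h)\quad\text{in }(-7,7),
\]
or that the same holds with $\wedge$. Then the total variation of $\Theta(v_0)$ on $(-3,3)$ is at most $C_2\mu^{1-l}$, where $C_2=C_2(l)$.
\end{lem}

\begin{proof}
We treat $\vee$ and $[\mu,2\mu]$; the other cases are the same. Let $b=\Delta_hF(v)/\Delta_hv$, so that $|b|\le1$. By Kruzhkov's inequality,
\[
\partial_t|\Delta_hv|+\partial_x(b|\Delta_hv|)=-\mathfrak m,\qquad\mathfrak m\ge0 .
\]
Let $d\ge0$ be the solution starting from the maximum, minus the maximum of the two solutions. It satisfies $d_t+(b'd)_x=\mathfrak m/2$ with $|b'|\le1$. Since $d(1)=0$ in $(-7,7)$, we get $\mathfrak m=0$ in $(-5,5)\times(0,1)$.

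The moving average $P=h^{-1}\int_x^{x+h}v$ is Lipschitz and solves $P_t+bP_x=0$. Take a Lipschitz $\phi$ with $1_{[\mu,\infty)}\le\phi\le1_{[\mu/2,\infty)}$. Then $\phi(P)|\Delta_hv|$ solves the continuity equation with velocity $b$ in $(-5,5)\times(0,1)$, and hence
\begin{equation}\label{persist}
h\int_{-3}^3|\partial_x\Theta(P)|\Big|_{t=0}\le\int_{-3}^3\phi(P)|\Delta_hv|\Big|_{t=0}\le\int_{-4}^4\phi(P)|\Delta_hv|\Big|_{t=1}.
\end{equation}

We now use \cite[Theorems 2 and 3]{M18} (see also Cheng \cite{C86}; for $l=1$ this is Oleinik's estimate). For bounded data with compact support, they bound the total variation of $F'(v(1))$ and the $l$-variation of $v(1)$ in terms of $F$, $\|v_0\|_\infty$ and the diameter of the support. By the finite speed of propagation, and with $J_x=(x,x+h)$, it follows that
\[
\int_{-4}^4\Big(\osc_{J_x}v(1)^l+\big(\osc_{J_x}v(1)\big)^l\Big)dx\le C(l)h .
\]
If $\phi(P(x,1))>0$, then $\sup_{J_x}v(1)\ge\mu/2$. Hence either $\osc_{J_x}v(1)\ge\mu/4$, or $v(1)\ge\mu/4$ on $J_x$. In both cases $\osc_{J_x}v(1)$ is at most $(4/\mu)^{l-1}$ times the last integrand. So the right side of \eqref{persist} is at most $C_2h\mu^{1-l}$, and we let $h\to0$.
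\end{proof}

For $S=S_{0,1}$ and a box $B$, consider the defect in \eqref{env},
\[
\Lambda_B(w)=S(w^B)-(Sw)^B+(Sw)_B-S(w_B)\ge0 .
\]
Its mean is $O_B(w)-O_B(Sw)$. In the next lemma it is essential that $C_3$ depends neither on $\mu$ nor on $K$.

\begin{lem}\label{lem:loss}
There is $C_3$ with the following property. For all $\mu\le1/4$ and $K\ge1$ there are $\lambda_1>0$, $C$ and a finite family $\mathcal B$ of boxes in $B(\mu,1)$ such that, for the velocity $\ba_\lambda$ with $\lambda\le\lambda_1$,
\[
|E(w;\mu,1/K)\cap Q_1|\le\frac{C_3}K+C\sum_{B'\in\mathcal B}\E\int_{Q_7}\Lambda_{B'}(w).
\]
Here $w$ is any periodic function such that $w$, $w^{B'}$ and $w_{B'}$, for all boxes $B'\subset Q_1$, are confined to $[-1,1]$ in $Q_{32\Gamma}$ up to $2$.
\end{lem}

\begin{proof}
Let $B=B(\mu,1/K)$, with half-sides $b_i=\mu^{k_i}/K$, and let $\tau_0$ be a small dyadic number. At each point of $E(w;\mu,1/K)$, one of the two truncations satisfies $\Theta(w^B)-\Theta(w_B)=\mu$. Using \eqref{vert} repeatedly, we find
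\[
\mu|E(w;\mu,1/K)\cap Q_1|\lesssim\int_{Q_1}(w^{\tau_0B}-w_{\tau_0B})+\sum\|\Delta_{\tau b_ie_i}\Theta(W)\|_{L^1(Q_2)} .
\]
The constant depends only on $N$. The sum runs over $i$, $\Theta$, the dyadic $\tau\in[\tau_0,1/2]$ and $W\in\{w^{\tau B},w_{\tau B}\}$. Let $C_2=\max_iC_2(k_i)$. The volume is thus at most $C_3/K$, unless
\begin{equation}\label{alt1}
\int_{Q_1}(w^{\tau_0B}-w_{\tau_0B})\ge\mu/K
\end{equation}
or some term of the sum satisfies
\begin{equation}\label{alt2}
\|\Delta_{\tau b_ie_i}\Theta(W)\|_{L^1(Q_2)}\ge4^NC_2\tau\mu/K .
\end{equation}
It suffices to bound the expected defect from below, uniformly in $w$, in these two cases.

\emph{The case \eqref{alt1}.} Fix a smooth $\phi$ with $1_{Q_1}\le\phi\le1_{Q_2}$. Consider the event that $\max_{[0,1]}|\beta|\le\eta$ and $o(\tau_0)\le\eta$, with $o$ from Lemma~\ref{lem:osc} for $T=1$. By \eqref{sand} and \eqref{gap},
\[
\int\phi\,\big((Sw)^{\tau_0B}-(Sw)_{\tau_0B}\big)\lesssim\eta .
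\]
On the other hand, \eqref{sand} and \eqref{weak}, applied to the two envelopes, give
\[
\int\phi\,\big(S(w^{\tau_0B})-S(w_{\tau_0B})\big)\ge\mu/K-C\eta .
\]
We choose $\eta$ so that $\int\phi\Lambda_{\tau_0B}(w)\ge\mu/(2K)$, and then fix $\tau_0$ so that the event has positive probability.

\emph{The case \eqref{alt2}.} We treat $W=w^{\tau B}$; for $w_{\tau B}$, replace $\vee$ by $\wedge$. Let $\Sigma$ be the map of Lemma~\ref{lem:1d}, with $l=k_i$, acting on the lines parallel to $e_i$. For $0<h<\tau b_i$ set $W_h=W(\cdot+he_i)$ and
\[
\mathcal D_h(W)=\int_{Q_7}\big(\Sigma(W\vee W_h)-\Sigma W\vee\Sigma W_h\big)\ge0 .
\]
The envelopes obey a uniform bound in $BV(Q_9)$. The functions with $|W|\le1$ which satisfy this bound and \eqref{alt2} form a compact subset of $L^1(Q_9)$, on which each $\mathcal D_h$ is continuous. If all $\mathcal D_h$ vanished at one of its elements, Lemma~\ref{lem:1d} would bound the left side of \eqref{alt2} by
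\[
4^{N-1}C_2\mu^{1-k_i}\tau b_i=4^{N-1}C_2\tau\mu/K,
\]
which is impossible. By compactness there are $c>0$ and finitely many $h$ such that $\max_h\mathcal D_h(W)\ge2c$ on the whole set.

For each of these $h$ we put the box $B'=\tau B\cup(\tau B+he_i)$ into $\mathcal B$. Then $W\vee W_h=w^{B'}$ and, by \eqref{env},
\[
\Lambda_{B'}(w)\ge S(W\vee W_h)-SW\vee SW_h .
\]
We apply \eqref{sand} and Lemma~\ref{lem:stab} to $g=W$ and to $g=W\vee W_h$, noting that $\Sigma\overline g=\Sigma\underline g$ in $Q_9$. It follows that $\int_{Q_7}\Lambda_{B'}(w)\ge\mathcal D_h(W)-c$ if $\lambda_1$ is small and $\beta$ is uniformly close enough to $t\mapsto te_i$ on $[0,1]$. The latter event has positive probability.
\end{proof}

\subsection{The volume of the crossing sets}
For dyadic $\delta\le1$ and $r>0$ let
\[
V(\delta,r)=\int_1^3\E\langle1_{E(u(s);\delta,r)}\rangle\,ds .
\]
Note that $V\le2$, and that $V(\delta,r)=0$ for $\delta\ge\delta_0/2$.

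\begin{lem}\label{lem:vol}
Assume that Proposition~\ref{prop:local} holds for some $\sigma$. Let $\nu=(1-\sigma)/2$ and $\gamma\in(0,1)$. If $\delta_0$ is small enough, then $V(\delta,r)\lesssim\delta^{-\nu}r^\gamma$.
\end{lem}

\begin{proof}
Let $r\le1$, let $K$ and $L$ be large, and let $w=u(s)$. We fix a large $R_1=R_1(\Gamma,k)$. For $x\in E(w;\delta,r/K)$, let $\lambda=\lambda(x)$ be the least dyadic number $\ge4\delta$ such that
\[
|w|\le\lambda'\ \text{ in }x+B(\lambda',R_1r)\ \text{ for all dyadic }\lambda'\ge\lambda .
\]
Tile $\R^N$ by translates of $B(\lambda,r)$ and select the tile containing $x$.

We have $\sup|w|>\lambda/2$ over $x+B(\lambda/2,R_1r)$. This follows from the minimality if $\lambda>4\delta$, and from $x\in E(w;\delta,r/K)$ if $\lambda=4\delta$. The latter inclusion also shows that both $w$ and $-w$ take values below $\delta\le\lambda/4$ in this box. Hence the selected tile lies in $E(w;\lambda/4,C_4r)$, where $C_4=4^k(R_1+2)$.

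For $\lambda>4L\delta$ we simply count the volume of the selected tiles. For $\lambda\le4L\delta$ we rescale each of them to $Q_1$. By Lemma~\ref{lem:nest} and the choice of $R_1$, Lemma~\ref{lem:loss} applies with $\mu=\delta/\lambda$, conditionally on the past at time $s$. Only finitely many $\mu$ occur, and $\lambda\le2\delta_0\le\lambda_1$ for small $\delta_0$.

The enlarged tiles have bounded overlap. After summation and integration in $s$, each of the finitely many rescaled boxes $B'\subset B(\delta,1)$ therefore contributes a multiple of
\[
\frac1\delta\int_1^3\E\big[O_{B'}(u(s))-O_{B'}(u(s+r^2))\big]ds\le\frac{r^2}\delta\,\E\,O_{B(\delta,1)}(u(1))\lesssim r^2\delta^{-2\nu}.
\]
Altogether, with sums over dyadic $\lambda$,
\[
V(\delta,r/K)\le\frac{C_3}K\sum_{\lambda\ge\delta}V(\lambda,C_4r)+\sum_{\lambda>L\delta}V(\lambda,C_4r)+C_{K,L}\min(1,r^2\delta^{-2\nu}).
\]
The minimum is at most $\delta^{-\nu}r^\gamma$. Thus $Y(r)=\sup_\delta\delta^\nu r^{-\gamma}V(\delta,r)\le2r^{-\gamma}$ satisfies
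\[
Y(r/K)\le C_\nu(C_4K)^\gamma\big(C_3/K+L^{-\nu}\big)Y(C_4r)+C'_{K,L}\quad\text{for }r\le1.
\]
Since $\gamma<1$, we can choose first $K$ and then $L$ so that the coefficient of $Y(C_4r)$ is at most $1/2$. Hence $Y$ is bounded.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:local}}
The case $\sigma=0$ is trivial. We show that the assertion for $\sigma$ implies it for every $\sigma'<1-\nu=(1+\sigma)/2$. Finitely many repetitions then reach any exponent below $1$.

Fix $\gamma<1$ and $\ve>0$ with $\sigma'<\gamma-2\ve-\nu$. Let $\rho$ be small and dyadic, and let $t\in[2,3]$. Let $Z$ be given by Proposition~\ref{prop:holder}, with $\ve_0=\ve$, for the velocities $\ba_\lambda$ on $\pm[1/4,1]$. For a suitable constant $Z_0$, the following event $\Omega_t$ has probability at least $1/2$: $Z\le Z_0$ and, for all dyadic $r\in[\rho,1]$,
\[
|\beta_s-\beta_{t-r^2}|\le\ell_r:=\rho^{-\ve}r\quad\text{on }[t-r^2,t].
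\]

\emph{Step 1: A pointwise bound on $\Omega_t$.}
We estimate the oscillation of $u(t)$ on $x+B(\rho,1)$, and take $x=0$ to simplify the notation. Let $\delta$ be dyadic with $\delta<\sup_{B(\rho,1)}|u(t)|\le2\delta$. We may assume $\delta\ge\rho$, since otherwise the oscillation is at most $4\rho$. Call a dyadic $r\in[\rho/\delta,1]$ \emph{calm} if
\[
x\notin E(u(t-r^2);\lambda,C_5\ell_r)\quad\text{for all dyadic }\lambda\ge\delta/2,
\]
where $C_5=C_5(\Gamma,k)$ is large. Note that $B(\rho,1)\subset B(\delta,\rho/\delta)\subset B(\delta,r)$.

Let $r$ be calm, $w=u(t-r^2)$ and $\ell=\ell_r$. Let $\lambda_0\ge\delta/2$ be the least dyadic number such that $|w|\le2\lambda$ in $B(\lambda,C_5\ell)$ for all dyadic $\lambda\ge\lambda_0$. By Lemma~\ref{lem:nest},
\[
|S^zw|\le2\lambda_0\ \text{ in }B(2\lambda_0,2^{-k-1}C_5\ell)\ \text{ for }\|z\|\le2\ell .
\]
The definition of $\delta$ then forces $\lambda_0\ge\delta$. By minimality, $\sup|w|>\lambda_0$ over $B(\lambda_0/2,C_5\ell)$. Since $r$ is calm, $\pm w\ge\lambda_0/2$ throughout this box, for one of the signs. By Lemma~\ref{lem:bar}(ii), $w$ is confined to $\pm[\lambda_0/2,2\lambda_0]$ in $B(2\lambda_0,8\Gamma\ell)$ up to $2\ell$. In particular $\lambda_0\le4\delta$. Proposition~\ref{prop:holder} with $h=\rho/(r\delta)$ now gives
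\begin{equation}\label{calm}
\osc_{B(\rho,1)}u(t)\lesssim\delta\rho^{-\ve}\Big(\frac\rho{r\delta}\Big)^\gamma\le\rho^{\gamma-\ve}r^{-\gamma}.
\end{equation}

We use \eqref{calm} for the largest calm $r$. If there is none, it holds trivially with $r=\rho/(2\delta)$. In both cases $r=1$ or $2r$ is not calm. Hence, for every $x$,
\[
\osc_{x+B(\rho,1)}u(t)\lesssim\rho^{\gamma-\ve}\Big(1+\sum_{\rho\le r\le1}\ \sum_{\rho/2\le\lambda\le1}r^{-\gamma}\,1_{E(u(t-r^2);\lambda,C_5\ell_r)}(x)\Big).
\]

\emph{Step 2: Conclusion.}
By Lemma~\ref{lem:vol} and the monotonicity of $O_B$,
\[
\int_2^3\E\big[1_{\Omega_t}O_{B(\rho,1)}(u(3))\big]dt\le b:=C\rho^{\gamma-2\ve-\nu}|\log\rho| .
\]
Markov's inequality gives $\P(O_{B(\rho,1)}(u(3))\le4b)\ge1/4$. This holds for all periodic data with $|u_0|\le\delta_0$. By the independence of the increments and, again, the monotonicity,
\begin{equation}\label{amp}
\E\,O_{B(\rho,1)}(u(3n))\le4b+2\delta_0(3/4)^n .
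\end{equation}
Take $n$ to be a large multiple of $|\log\rho|$. Since the periods are arbitrary, Brownian scaling turns \eqref{amp} into the same bound at time $1$ for the box $B(\rho,1/\sqrt{3n})\supset B(\rho/\sqrt{3n},1)$. The logarithms are absorbed in the strict inequality for $\sigma'$. \qed

\subsection{The proof of Theorem~\ref{thm:sob}}\label{sec:opt}
\emph{Step 1: Localization.}
We allow arbitrary periods. Fix $\sigma\in(\alpha\bar k_i,1)$. Cover $[-M,M]$ by the interiors of finitely many intervals $I_j$, on each of which Proposition~\ref{prop:local} applies. By Theorem~\ref{thm:cont} there are $\eta>0$ and an event $\Omega_1$, determined by $\beta|_{[0,1]}$ and of probability at least $1/2$, on which $u(1)$ takes its values on each cube $x_0+Q_\eta$ in a single $I_j$. Let $u^j$ be the solution starting at time $1$ from the truncation of $u(1)$ to $I_j$.

Fix such $x_0$ and $j$, and a small $\tau>0$. Let $v\ge v'$ be the solutions starting from $u(1)\vee u^j(1)$ and $u(1)\wedge u^j(1)$, so that $|u-u^j|\le v-v'$. The weight
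\[
\phi(x)=\exp\Big(-\big(1+\tau^{-1}\textstyle\sum_l(x_l-x_{0,l})^2\big)^{1/2}\Big)
\]
satisfies $|D^2\phi|\lesssim\phi/\tau$. Hence $\E\phi(x+\ba(\xi)\beta_s)\le e^{Cs/\tau}\phi(x)$. We apply \eqref{free} to $v$ and $v'$, with the periodization of $\phi$, on the intervals of a partition of $[1,1+\tau]$. The expected sum of the errors vanishes with the mesh. Conditionally on the past at time $1$, we obtain
\[
\E\int_{\R^N}\phi\,|u-u^j|(1+\tau)\lesssim\int_{\R^N}\phi\,|u-u^j|(1)\lesssim\tau^{N/2}e^{-\eta/(2\sqrt\tau)} .
\]

\emph{Step 2: The estimate.}
For small $h>0$ take $\tau=|\log h|^{-4}$ and sum over a grid of mesh $\sqrt\tau$. Proposition~\ref{prop:local} and Brownian scaling yield
\begin{align*}
\E\big[1_{\Omega_1}\langle|\Delta_{he_i}u(1+\tau)|\rangle\big]&\le\sum_j\E\langle|\Delta_{he_i}u^j(1+\tau)|\rangle+Ce^{-\eta/(2\sqrt\tau)}\\
&\lesssim(h|\log h|^2)^{\sigma/\bar k_i}.
\end{align*}
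Since $\langle|\Delta_{he_i}u|\rangle$ does not increase in time, the argument of \eqref{amp} removes $\Omega_1$ at the cost of another logarithm. This is \eqref{sob} for $t=1$, and scaling gives all $t$. The $W^{\alpha,1}$ bound follows by integrating \eqref{sob}, with a slightly larger exponent, against $|h|^{-1-\alpha}dh$.

\emph{Step 3: Optimality.}
Let $k_i(\xi_0)=\bar k_i$ and
\[
u_0=\xi_0\pm n^{-1/\bar k_i}\sin^2(\pi nx_i),
\]
with the sign chosen so that $|u_0|\le M$ for large $n$. The Lipschitz constant of $a^i(u_0)$ is bounded in $n$. Hence there is an event of positive probability, the same for all $n$, on which the solution is classical on $[0,1]$. On it, $u(t)$ is $1/n$-periodic and has the same distribution as $u_0$. For $t\le1$ we get
\[
n\int_0^{1/n}\|\Delta_{he_i}u(t)\|_1dh\ge\|u_0-\langle u_0\rangle\|_1\gtrsim n^{-1/\bar k_i}.
\]
This contradicts \eqref{sob} for $\alpha>1/\bar k_i$. \qed

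\appendix

\section{The proof of Lemma~\ref{lem:stab}}\label{app:stab}
Let the paths be Lipschitz, and denote the two solutions by $u$ and $\tilde u$. With mollifiers $\varphi_\eta$ and $\psi_\delta$ set
\begin{gather*}
\Phi=\varphi_\eta\big(x-y-\ba(\xi)z(t)+\tilde\ba(\xi')\tilde z(t)\big)\psi_\delta(\xi-\xi'),\\
J(t)=\int\chi(x,\xi,t)\big(1-\tilde\chi(y,\xi',t)\big)\Phi\,dxdyd\xi d\xi' .
\end{gather*}
The transport terms in $\dot J$ cancel, and
\[
\dot J=-\int m(1-\tilde\chi)\partial_\xi\Phi+\int\chi\tilde m\,\partial_{\xi'}\Phi .
\]
Let $\Psi=(\partial_\xi+\partial_{\xi'})\Phi$. We insert $\partial_\xi\Phi=\Psi-\partial_{\xi'}\Phi$ in the first integral and $\partial_{\xi'}\Phi=\Psi-\partial_\xi\Phi$ in the second. The terms without $\Psi$ add up to
\[
-\int m\,\Phi|_{\xi'=\tilde u(y)}-\int\tilde m\,\Phi|_{\xi=u(x)}\le0 .
\]
In $\Psi$ no derivative falls on $\psi_\delta$. Hence $J(T)\le J(0)+C\ve/\eta$ in the limit $\delta\to0$. In this limit $J(0)\lesssim\eta\|w\|_{BV}$ and, by the coarea formula,
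\[
\int(u-\tilde u)_+(T)\le J(T)+C(\eta+\ve)\|w\|_{BV}.
\]
We take $\eta=\sqrt\ve$ and exchange the two solutions. \qed

\section{The proof of Lemma~\ref{lem:osc}}\label{app:osc}
Here the constants may depend on $\cK$, $R$, $T$ and $\beta|_{[0,T]}$, but not on $\ba$ or $w$. By \cite[Theorem 1.4]{CG16}, almost surely, for all $y\in\R^N$ and $0\le s\le s'\le T$,
\begin{equation}\label{irr}
\Big|\int_s^{s'}e^{iy\cdot\beta_t}dt\Big|\lesssim(s'-s)^{1/2}|y|^{-3/4}.
\end{equation}
We also use that $\beta$ is $\frac13$-H\"older continuous.

\emph{Step 1: A pathwise averaging estimate} (compare \cite{CG19}).
Let $P_j$ be the Littlewood--Paley projections and let $s'-s\le2^{-j}$. By \eqref{free}, for $t\in[s,s']$ the function $P_ju(t)$ differs in $L^1$ by at most $C2^{2j/3}m_{s,s'}$ from
\[
F(x,t)=\int_0^1P_j\chi\big(x-\ba(\xi)(\beta_t-\beta_s),\xi,s\big)d\xi .
\]
Plancherel's theorem and Schur's test give
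\begin{align*}
\int_s^{s'}\|F(t)\|_2^2dt&\lesssim\sup_{|n|\sim2^j}\sup_\xi\int_0^1\Big|\int_s^{s'}e^{in(\ba(\xi)-\ba(\xi'))\cdot\beta_t}dt\Big|d\xi'\\
&\lesssim2^{-j}\big(2^{-j\theta/6}+2^{-j/8}\big).
\end{align*}
For the last bound, choose $l$ with $|n_l|\sim2^j$. Then use \eqref{flux} where $|a^l(\xi)-a^l(\xi')|\le2^{-j/6}$, and \eqref{irr} elsewhere. Summing over consecutive intervals, we obtain $\int_s^T\|P_jS_{s,t}w\|_1dt\lesssim2^{-j\theta/16}$ for all $s$. Since the $L^1$ modulus of continuity does not increase in time,
\begin{equation}\label{mod}
\|\Delta_hS_{s,t}w\|_1\lesssim|h|^{\theta/16}/(t-s)\quad\text{for }0\le s<t\le T .
\end{equation}

\emph{Step 2: From differences to envelopes.}
Let $w$ be continuous, $u(t)=S_{0,t}w$, $t_j=T/j$, $B_j=Q_{2^{-j}}$ and $d_j=\langle u(t_j)^{B_j}-w\rangle$. Set $W=S_{t_{j+1},t_j}(u(t_{j+1})^{B_{j+1}})$. By \eqref{env} and \eqref{vert}, $u(t_j)^{B_j}$ is at most the maximum of the translates of $W$ by the vertices of $B_{j+1}$. Applying \eqref{mod} to $W$ gives
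\[
d_j\le d_{j+1}+Cj^22^{-j\theta/16}.
\]
Moreover $d_j\le\langle w^{B_j}-w\rangle\to0$. Therefore
\[
\langle u(T)^{B_j}-u(T)\rangle\le d_j\lesssim\sum_{l\ge j}l^22^{-l\theta/16}.
\]
The left side is lower semicontinuous with respect to $u(T)$ in $L^1$, so the bound extends to all $w$. The lower envelopes are treated in the same way. \qed

\section{The proof of Lemma~\ref{lem:control}}\label{app:control}
In the first two steps $N=1$, and $a$ is any component of an element of $\cK$.

\emph{Step 1: From $L^1$ to $L^\infty$.}
Let $0\le v\le1$ be an entropy solution to $v_t+A(v)_x=0$, and let $(v(0)-c)_+$ have compact support and integral $\mu$. We claim that $v(\tau)\le c+\ve$ if $\mu\le\mu_0(\ve,\tau,\cK)$.

By comparison we may assume that $v\ge c$. Set $W=\int_{-\infty}^x(v-c)$, $F=\int_c^va$ and $H=\int_c^va^2$. As in \cite{LPT94}, \eqref{kin} gives
\[
\frac d{dt}\int WF=\int\big((v-c)H-F^2\big)-\int Wa'\,m .
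\]
Here $0\le W\le\mu$, the total mass of $m$ is at most $\mu$ and, by \eqref{flux},
\[
(v-c)H-F^2=\frac12\int_c^v\!\!\int_c^v(a(\xi)-a(\xi'))^2d\xi d\xi'\gtrsim(v-c)^{2+2/\theta}.
\]
Hence $\int(v-c-\ve)_+\lesssim\ve^{-2-2/\theta}\tau^{-1}\mu^2$ at some time before $\tau$. We iterate with the increments $\ve2^{-j}$ and $\tau2^{-j}$. The successive masses satisfy $\mu_{j}\le C^j\mu_{j-1}^2$ and tend to $0$ if $\mu$ is small. This proves the claim. The same holds for lower bounds and, by the finite speed of propagation, locally.

\emph{Step 2: The path in one dimension.}
Let $\Phi(\xi)=\int_0^\xi|a'|\le\Gamma$. By \eqref{flux}, its inverse is $\theta$-H\"older continuous, uniformly in $a$. Let $\zeta_n$ be a polygonal path in $[-1,1]$ which starts and ends at $0$ and passes $n$ times monotonically from $-1$ to $1$. We claim that for each $\eta>0$ there is $n$ such that, for all $a$ and $0\le g\le1$, there is $c$ with
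\begin{equation}\label{cone}
|\Phi(S^{\zeta_n}g(x))-\Phi(c)|\le\eta+|x|\quad\text{for a.e. }x .
\end{equation}

First, an inequality of this form persists between the zeros of the path. Indeed, define $\psi^\pm$ by truncating $\Phi(c)\pm(\eta+|x|)$ to $[0,\Phi(1)]$ and applying $\Phi^{-1}$. Since $|a(\xi)-a(\xi')|\le|\Phi(\xi)-\Phi(\xi')|$, the sets $\{\psi^\pm>\xi\}+a(\xi)\tau$ decrease in $\xi$ for all $|\tau|\le1$. So $\psi^\pm$ evolve with $m=0$ and are recovered whenever the path vanishes, and we compare with them.

Suppose that \eqref{cone} fails for $a_n\to a$ and $g_n$, with $n\to\infty$. Testing \eqref{kin} with $e^{2\Gamma\xi-|x-a_n(\xi)\zeta_n(t)|}$ gives $\int e^{-|x|}dm\le C(\Gamma)$, whatever the length of the path. On one of the $n$ passages this integral is at most $C/n$. Let $v_n(x,\tau)$ be the solution along that passage, parametrized by $\tau=\zeta_n\in[-1,1]$.

By compensated compactness \cite{T79}, a subsequence converges in $L^1_{\rm loc}$ to a solution $v$ with $m=0$. Its level sets move with the speeds $a(\xi)$ and remain ordered for $|\tau|<1$. For a.e.\ $\xi>\xi'$, the set $\{v(\tau)>\xi'\}$ therefore contains, up to a null set, all translates of $\{v(\tau)>\xi\}$ by less than $(1-|\tau|)|a(\xi)-a(\xi')|$. Subdividing $[\xi',\xi]$, we see that $\Phi(v(\tau))$ is Lipschitz with constant $1/(1-|\tau|)$. In particular $v$ is continuous.

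Step 1, started at a small negative time, now shows that $v_n(\cdot,0)\to v(\cdot,0)$ locally uniformly. Hence, for large $n$, $v_n(\cdot,0)$ satisfies the inequality in \eqref{cone} with $c=v(0,0)$; note that it is trivial for $|x|\ge\Gamma$. It then persists to the end of the path, which is a contradiction.

By \eqref{cone} and translation invariance, $S^{\zeta_n}g$ has oscillation at most $C\eta^\theta$ on all intervals of length $2\eta$.

\emph{Step 3: Higher dimensions.}
We show by induction on $j$ that, for each $\ve$, there are a closed polygonal path $\zeta$ with $\|\zeta\|\le1$ and $\eta>0$ such that
\[
\|\Delta_hS^\zeta g\|_\infty\le\ve\quad\text{for }h\in\operatorname{span}(e_1,\dots,e_j),\ |h|\le\eta .
\]
For $j=0$ there is nothing to prove. Given $\ve$, Step 2 provides a path $\zeta'$ in the direction $e_{j+1}$, of some length $\mathcal L$, after which the oscillation is at most $\ve/4$ on all segments of length $2\eta'$ in this direction. We run the path for $j$ with a tolerance $\ve'$, and then $\zeta'$.

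Along $\zeta'$ the lines parallel to $e_{j+1}$ evolve independently. Consider two of them which differ by a small vector in $\operatorname{span}(e_1,\dots,e_j)$. By the local $L^1$-contraction, the final states on these lines differ by at most $(2\eta'+2\Gamma\mathcal L)\ve'$ in $L^1$ on each such segment. For small $\ve'$ they therefore differ by at most $3\ve/4$ in $L^\infty$. This gives the claim for $j+1$.

For $j=N$, a mollification of $S^\zeta g$ on the scale $\eta$ is the required Lipschitz function. \qed

\end{document}
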